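\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigO}{\mathcal O}

\title{A short proof of the Berggren--Duits formulas for infinite block Toeplitz minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the double integral formulas of Berggren and Duits for determinantal processes built from block Toeplitz minors of growing size. The kernel of the finite system is governed by a single projection. Each of the two Wiener--Hopf factorizations of the weight supplies an explicit projection, and a one-line identity expresses the unknown projection in terms of these two. The formulas at both ends of the system then follow by summing a geometric series. The proof needs no orthogonal polynomials, no Riemann--Hilbert problem and no inversion theory for Toeplitz matrices.
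\end{abstract}

\section{Introduction}

We consider $pn$ non-intersecting paths whose transition matrices are block Toeplitz with $p\times p$ blocks, and the point processes that they define as $n\to\infty$. For $p=1$ these include the Schur process \cite{OR}, whose correlation kernel can be derived from a Wiener--Hopf factorization of a scalar symbol, see \cite{J}. Tilings with periodic weights require $p>1$. For general $p$, Berggren and Duits \cite[Th.~3.1]{BD} proved that the kernels at the bottom and at the top of the system converge to double contour integrals, provided that the matrix-valued weight can be factorized in both orders. Their theorem underlies, for instance, the analysis of the doubly periodic Aztec diamond in \cite{BB}.

The difficulty is that the kernel for finite $n$ contains the inverse of a large block Toeplitz matrix $G_n$. In \cite{BD} this inverse is encoded by matrix-valued orthogonal polynomials, following \cite{DK}, and the limit comes from a steepest descent analysis of a $2p\times 2p$ Riemann--Hilbert problem. For the periodic Aztec diamond, Kuijlaars and Piorkowski \cite{KP} obtained the formula from an exact expression for the reproducing kernel of these polynomials.

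The work closest to ours is that of Chhita and Duits \cite{CD}, which contains a more direct proof of the general theorem and also treats non-periodic weights. Building on Widom \cite{W}, they cut the triangular factors into $3\times3$ blocks and assemble from the pieces a three-term candidate for $G_n^{-1}$. They then compute its product with $G_n$, estimate the remainder and insert the result in the kernel. One could also appeal to the finite section method \cite{GF}, or to the exact formula for $G_n^{-1}$ of B\"ottcher and Silbermann \cite{BS,Bo}. The proof of that formula in \cite{Bo} inverts a half-infinite Toeplitz matrix, takes a Schur complement, and rewrites the complement in terms of Hankel operators.

Truncated Toeplitz matrices do not multiply as their symbols do, and much of the work in these direct approaches goes into following the defect. Our aim is to show that this work can be left out. We use nothing about $G_n^{-1}$ beyond its definition, and we only multiply doubly infinite matrices. The kernel depends on $n$ through a projection $\Pi_n$. The two factorizations give projections $A$ and $B_n$ that annihilate the range of $\Pi_n$, and that act as the identity below and above the starting points respectively. These properties alone imply
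\[
(I+\Delta_n)(I-\Pi_n)=A+B_n,
\]
where $\Delta_n$ is explicit and exponentially small. This treats both ends of the system, and any shift of the endpoints, at once.

The idea of solving for an unknown projection from its products with explicit ones is borrowed from the formula of Kerzman and Stein for the Szeg\H{o} projection \cite{KS}. Oblique projections also appear in Petrov's recent identity for Toeplitz minors \cite{P}. Neither the theorem nor the approximation of $G_n^{-1}$ implied by our identity is new (see Remark~\ref{rem:widom}). Our contribution is the shorter argument.

In Section~\ref{sec:finite} we set up the finite system. The only outside result that we use is recalled there: the Eynard--Mehta formula for the finite kernel, from which the earlier proofs also start. In Section~\ref{sec:infinite} we state and prove the theorem.

\section{Finite systems and their correlation kernel}\label{sec:finite}

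\subsection{Block Toeplitz matrices}

Fix $p\in\mathbb N$ and $0<\rho<r<1$. By a \emph{symbol} we mean a $p\times p$ matrix-valued function $f$ that is analytic in the annulus $\rho<|z|<1/\rho$. All contours below are positively oriented circles in this annulus, centered at the origin. By Cauchy's estimate,
\begin{equation}\label{eq:decay}
\hat f(k)=\frac1{2\pi\i}\oint f(z)\frac{\d z}{z^{k+1}}=\bigO(r^{|k|}),\qquad k\in\Z .
\end{equation}

We view a $\Z\times\Z$ matrix $X$ as an operator on $\ell^2(\Z)$, with operator norm $\|X\|$, and we write $[X]_{x,y}=(X(px+i,py+j))_{i,j=0}^{p-1}$ for its blocks. The block Toeplitz matrix $T_f$ is given by $[T_f]_{x,y}=\hat f(y-x)$, and it satisfies $T_fT_g=T_{fg}$. For $J\subset\Z$, let $P_J$ be the coordinate projection onto the blocks with index in $J$. We abbreviate $P_{<a}=P_{(-\infty,a)}$ and $P_{\ge a}=P_{[a,\infty)}$.

The $k$-th block diagonal of $T_f$ has norm $\|\hat f(k)\|$. Summing over the diagonals shows that $T_f$ is bounded and that, for all $a,b\in\Z$,
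\begin{equation}\label{eq:corner}
\|P_{<a}T_fP_{\ge b}\|\le\sum_{k>b-a}\|\hat f(k)\|,
\qquad
\|P_{\ge b}T_fP_{<a}\|\le\sum_{k<a-b}\|\hat f(k)\|.
\end{equation}

\subsection{The point process}

Let $M\in\Z$, and let $\phi_1,\dots,\phi_N$ be symbols that are non-singular throughout the annulus. Put $\phi_{k,\ell}=\phi_{k+1}\cdots\phi_\ell$ and $\phi=\phi_{0,N}$. The model of \cite{BD} is the probability measure
\begin{equation}\label{eq:model}
\frac1{Z_{n,N}}\prod_{m=1}^N\det\left(T_{\phi_m}(u_{m-1}^j,u_m^k)\right)_{j,k=1}^{pn}
\end{equation}
on the integers $u_m^j$ with $0<m<N$, where $u_0^j=j-1$ and $u_N^j=pM+j-1$ are fixed. The weights are assumed to be non-negative and not all zero. By the Cauchy--Binet formula, $Z_{n,N}$ is a non-zero multiple of the determinant of the $pn\times pn$ matrix
\[
G_n=\left([T_\phi]_{x,y}\right)_{0\le x<n,\ M\le y<M+n},
\]
so $G_n$ is invertible. We extend $G_n^{-1}$ by zeros to a $\Z\times\Z$ matrix. Then
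\begin{equation}\label{eq:inverse}
G_n^{-1}=P_{[M,M+n)}G_n^{-1}P_{[0,n)},\qquad P_{[0,n)}T_\phi G_n^{-1}=P_{[0,n)}.
\end{equation}

The Eynard--Mehta theorem \cite{EM}, see also \cite{BR,J}, states that the probability of finding points at distinct sites $(m_1,v_1),\dots,(m_s,v_s)$ is $\det(K_n(m_a,v_a;m_b,v_b))_{a,b=1}^s$, where
\begin{multline}\label{eq:EM}
\left[K_n(m,px+j;m',px'+i)\right]_{i,j=0}^{p-1}\\
=-\chi_{m>m'}\,\hat\phi_{m',m}(x-x')+\left[T_{\phi_{m',N}}G_n^{-1}T_{\phi_{0,m}}\right]_{x',x}.
\end{multline}

\begin{remark}
This is the same kernel as in \cite[Th.~3.1]{BD}. There the last term of \eqref{eq:EM} is written as
\[
\frac1{(2\pi\i)^2}\oint\!\oint\phi_{m',N}(w)R_n(z,w)\phi_{0,m}(z)\frac{w^{x'}}{z^{x+1}}\frac{\d z\d w}{w^{M+n}},
\]
where $R_n(z,w)=\sum_{k,j=0}^{n-1}w^{n-1-k}C_{kj}z^j$ is defined by the reproducing property $\frac1{2\pi\i}\oint w^{\ell-M-n}\phi(w)R_n(z,w)\d w=z^\ell I_p$ for $0\le\ell<n$. This property says that $C_{kj}=[G_n^{-1}]_{M+k,j}$, and termwise integration gives \eqref{eq:EM}.
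\end{remark}

\section{Correlation kernels for infinitely many paths}\label{sec:infinite}

As in \cite{BD}, we assume that on the unit circle
\begin{equation}\label{eq:WH}
\phi=\phi_+\phi_-=\widetilde\phi_-\widetilde\phi_+,
\end{equation}
where
\begin{enumerate}
\item $\phi_+$, $\widetilde\phi_+$ and their inverses are analytic in $|z|<1$ and continuous in $|z|\le1$;
\item $\phi_-$, $\widetilde\phi_-$ and their inverses are analytic in $|z|>1$ and continuous in $|z|\ge1$;
\item $z^{-M}\phi_-(z)$ and $z^{-M}\widetilde\phi_-(z)$ tend to $I_p$ as $z\to\infty$.
\end{enumerate}
By Morera's theorem, $\phi\phi_-^{-1}$ continues $\phi_+$ analytically across the unit circle, and the other factors continue in the same way. Hence the four factors and their inverses are symbols. Conditions 1--3 give
\begin{equation}\label{eq:support}
\widehat{\phi_+^{\pm1}}(k)=0\quad\text{for }k<0,\qquad
\widehat{\phi_-^{\pm1}}(k)=0\quad\text{for }k>\pm M,
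\end{equation}
and the same holds for $\widetilde\phi_+$ and $\widetilde\phi_-$.

\begin{theorem}[Berggren--Duits]\label{thm:main}
Suppose that $\phi_1,\dots,\phi_N$ are analytic and non-singular in $\rho<|z|<1/\rho$, and that their product has factorizations \eqref{eq:WH}. Fix $0<m,m'<N$ and $x,x',\xi,\xi'\in\Z$. Then
\begin{multline}\label{eq:bottom}
\lim_{n\to\infty}\left[K_n(m,px+j;m',px'+i)\right]_{i,j=0}^{p-1}
=-\frac{\chi_{m>m'}}{2\pi\i}\oint\phi_{m',m}(z)z^{x'-x}\frac{\d z}z\\
-\frac1{(2\pi\i)^2}\iint_{|z|<|w|}\phi_{m',N}(w)\phi_-^{-1}(w)\phi_+^{-1}(z)\phi_{0,m}(z)\frac{w^{x'}\d z\d w}{z^{x+1}(z-w)},
\end{multline}
and
\begin{multline}\label{eq:top}
\lim_{n\to\infty}\left[K_n(m,p(n+\xi)+j;m',p(n+\xi')+i)\right]_{i,j=0}^{p-1}\\
=-\frac{\chi_{m>m'}}{2\pi\i}\oint\phi_{m',m}(z)z^{\xi'-\xi}\frac{\d z}z\\
+\frac1{(2\pi\i)^2}\iint_{|w|<|z|}\phi_{m',N}(w)\widetilde\phi_+^{-1}(w)\widetilde\phi_-^{-1}(z)\phi_{0,m}(z)\frac{w^{\xi'-M}\d z\d w}{z^{\xi-M+1}(z-w)}.
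\end{multline}
In both cases the error is $\bigO(r^n)$. The process \eqref{eq:model} and its translate by $-pn$ converge to determinantal point processes, whose kernels $K_{bottom}$ and $K_{top}$ are given by the right-hand sides of \eqref{eq:bottom} and \eqref{eq:top}.
\end{theorem}

For the proof we introduce the three projections
\[
\Pi_n=T_\phi G_n^{-1},\qquad
A=T_{\phi_+}P_{<0}T_{\phi_+}^{-1},\qquad
B_n=T_{\widetilde\phi_-}P_{\ge n+M}T_{\widetilde\phi_-}^{-1}.
\]
The first carries all the dependence of \eqref{eq:EM} on $n$, because $T_{\phi_{m',N}}G_n^{-1}=T_{\phi_{0,m'}}^{-1}\Pi_n$. The other two are explicit, and their norms are bounded independently of $n$.

\begin{proposition}\label{prop:key}
Let $\Delta_n=AP_{\ge n}+B_nP_{<0}$. Then
\begin{equation}\label{eq:key}
(I+\Delta_n)(I-\Pi_n)=A+B_n .
\end{equation}
Moreover, in operator norm as $n\to\infty$,
\begin{equation}\label{eq:approx}
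\Pi_n=I-A-B_n+\bigO(r^n).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} By \eqref{eq:corner} and \eqref{eq:support}, each product in parentheses on the right vanishes:
\begin{align*}
AT_\phi P_{\ge M}&=T_{\phi_+}\bigl(P_{<0}T_{\phi_-}P_{\ge M}\bigr),\\
B_nT_\phi P_{<n+M}&=T_{\widetilde\phi_-}\bigl(P_{\ge n+M}T_{\widetilde\phi_+}P_{<n+M}\bigr),\\
(I-A)P_{<0}&=T_{\phi_+}\bigl(P_{\ge0}T_{\phi_+^{-1}}P_{<0}\bigr),\\
(I-B_n)P_{\ge n}&=T_{\widetilde\phi_-}\bigl(P_{<n+M}T_{\widetilde\phi_-^{-1}}P_{\ge n}\bigr).
\end{align*}
Put $Q=P_{<0}+P_{\ge n}$. The first two lines and the first identity in \eqref{eq:inverse} give $(A+B_n)\Pi_n=0$. The last two lines give $(A+B_n)Q=Q+\Delta_n$. The second identity in \eqref{eq:inverse} says that $Q(I-\Pi_n)=I-\Pi_n$. Therefore
\[
A+B_n=(A+B_n)(I-\Pi_n)=(A+B_n)Q(I-\Pi_n)=(I+\Delta_n)(I-\Pi_n),
\]
which is \eqref{eq:key}.

\textbf{Step 2.} By \eqref{eq:decay} and \eqref{eq:corner},
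\[
\Delta_n=T_{\phi_+}\bigl(P_{<0}T_{\phi_+^{-1}}P_{\ge n}\bigr)
+T_{\widetilde\phi_-}\bigl(P_{\ge n+M}T_{\widetilde\phi_-^{-1}}P_{<0}\bigr)=\bigO(r^n).
\]
Thus $(I+\Delta_n)^{-1}=I+\bigO(r^n)$ for large $n$. Since $A+B_n$ is bounded uniformly in $n$, \eqref{eq:approx} follows from \eqref{eq:key}.
\end{proof}

It remains to read off the matrix entries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first term of \eqref{eq:EM} is the single integral in \eqref{eq:bottom} and \eqref{eq:top}. For the second term, set
\begin{align*}
f&=\phi_{0,m'}^{-1}\phi_+=\phi_{m',N}\phi_-^{-1},&g&=\phi_+^{-1}\phi_{0,m},\\
\widetilde f&=\phi_{0,m'}^{-1}\widetilde\phi_-=\phi_{m',N}\widetilde\phi_+^{-1},&\widetilde g&=\widetilde\phi_-^{-1}\phi_{0,m}.
\end{align*}
Multiply \eqref{eq:approx} by $T_{\phi_{0,m'}}^{-1}$ on the left and by $T_{\phi_{0,m}}$ on the right. Grouping $I$ first with $A$ and then with $B_n$, we obtain
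\begin{align}
T_{\phi_{m',N}}G_n^{-1}T_{\phi_{0,m}}
&=T_fP_{\ge0}T_g-T_{\widetilde f}P_{\ge n+M}T_{\widetilde g}+\bigO(r^n)\label{eq:first}\\
&=T_{\widetilde f}P_{<n+M}T_{\widetilde g}-T_fP_{<0}T_g+\bigO(r^n).\label{eq:second}
\end{align}
For any $J\subset\Z$ we have
\begin{align}
[T_fP_JT_g]_{x',x}&=\sum_{k\in J}\hat f(k-x')\hat g(x-k)\label{eq:sum}\\
&=\sum_{k\in J}\frac1{(2\pi\i)^2}\oint\!\oint f(w)g(z)\frac{w^{x'}}{z^{x+1}}\frac{z^k}{w^{k+1}}\d z\d w,\notag
\end{align}
and likewise for $\widetilde f$ and $\widetilde g$.

For fixed $x,x'$ we use \eqref{eq:first}. The $(x',x)$ block of its second term is $\bigO(r^{2n})$, by \eqref{eq:sum} and \eqref{eq:decay}. In its first term we choose circles with $|z|<|w|$. On these, $\sum_{k\ge0}z^kw^{-k-1}$ converges uniformly to $-1/(z-w)$. This proves \eqref{eq:bottom}.

For $x=n+\xi$ and $x'=n+\xi'$ we use \eqref{eq:second}. The block of the second term is again $\bigO(r^{2n})$. In the first term we choose circles with $|w|<|z|$, on which, uniformly,
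\[
\frac{w^{n+\xi'}}{z^{n+\xi+1}}\sum_{k<n+M}\frac{z^k}{w^{k+1}}=\frac{w^{\xi'-M}}{z^{\xi-M+1}(z-w)}.
\]
This proves \eqref{eq:top}.

Finally, convergence of the kernels gives convergence of all correlation functions. By inclusion--exclusion, the law of the configuration on any finite set of sites converges as well. The limiting laws are consistent, so they define point processes, and these are determinantal with the limiting kernels.
\end{proof}

We close with two remarks that are not needed for the proof.

\begin{remark}\label{rem:widom}
Multiplying \eqref{eq:approx} on the left by $T_\phi^{-1}$ gives
\[
G_n^{-1}=T_{\phi^{-1}}-T_{\phi_-^{-1}}P_{<0}T_{\phi_+^{-1}}-T_{\widetilde\phi_+^{-1}}P_{\ge n+M}T_{\widetilde\phi_-^{-1}}+\bigO(r^n).
\]
For $M=0$, the restriction of the three explicit terms to the blocks in $[0,n)$ is the approximate inverse of \cite[Lem.~6.1]{CD}, which goes back to \cite{W}. There it is written down first and then verified. Here it comes out of the exact identity \eqref{eq:key}.
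\end{remark}

\begin{remark}
Positivity of the weights was used only to speak of probabilities and to know that $G_n$ is invertible. For large $n$, invertibility also follows from \eqref{eq:WH}. Indeed, let $v=P_{[M,M+n)}v$ satisfy $G_nv=0$, and put $y=T_\phi v$. Then $y=Qy$, and the four vanishing products in Step~1 give $0=(A+B_n)y=(I+\Delta_n)y$. Once $\|\Delta_n\|<1$, this forces $y=0$ and hence $v=0$. So \eqref{eq:bottom} and \eqref{eq:top} hold for complex weights too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} T.~Berggren and A.~Borodin, \emph{Geometry of the doubly periodic Aztec dimer model}, arXiv:2306.07482.

\bibitem{BD} T.~Berggren and M.~Duits, \emph{Correlation functions for determinantal processes defined by infinite block Toeplitz minors}, Adv. Math. 356 (2019), 106766. arXiv:1901.10877.

\bibitem{BR} A.~Borodin and E.~M.~Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. 121 (2005), 291--317.

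\bibitem{Bo} A.~B\"ottcher, \emph{One more proof of the Borodin--Okounkov formula for Toeplitz determinants}, Integral Equations Operator Theory 41 (2001), 123--125. arXiv:math/0012200.

\bibitem{BS} A.~B\"ottcher and B.~Silbermann, \emph{Notes on the asymptotic behavior of block Toeplitz matrices and determinants}, Math. Nachr. 98 (1980), 183--210.

\bibitem{CD} S.~Chhita and M.~Duits, \emph{On the domino shuffle and matrix refactorizations}, Comm. Math. Phys. 401 (2023), 1417--1467. Numbering as in arXiv:2208.01344.

\bibitem{DK} M.~Duits and A.~B.~J.~Kuijlaars, \emph{The two-periodic Aztec diamond and matrix valued orthogonal polynomials}, J. Eur. Math. Soc. 23 (2021), 1075--1131.

\bibitem{EM} B.~Eynard and M.~L.~Mehta, \emph{Matrices coupled in a chain. I. Eigenvalue correlations}, J. Phys. A 31 (1998), 4449--4456.

\bibitem{GF} I.~C.~Gohberg and I.~A.~Fel'dman, \emph{Convolution equations and projection methods for their solution}, Transl. Math. Monogr. 41, Amer. Math. Soc., 1974.

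\bibitem{J} K.~Johansson, \emph{Random matrices and determinantal processes}, in: Mathematical Statistical Physics, Elsevier, 2006. arXiv:math-ph/0510038.

\bibitem{KS} N.~Kerzman and E.~M.~Stein, \emph{The Cauchy kernel, the Szeg\H{o} kernel, and the Riemann mapping function}, Math. Ann. 236 (1978), 85--93.

\bibitem{KP} A.~B.~J.~Kuijlaars and M.~Piorkowski, \emph{Wiener--Hopf factorizations and matrix-valued orthogonal polynomials}, arXiv:2402.07706.

\bibitem{OR} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003), 581--603.

\bibitem{P} L.~Petrov, \emph{A Borodin--Okounkov--Geronimo--Case identity for tilted Toeplitz minors}, arXiv:2605.24976.

\bibitem{W} H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. 13 (1974), 284--322.

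\end{thebibliography}

\end{document}
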